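\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Short proofs of the characterizations of flow methods\\ and two-step flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives short proofs of the main results of Algaba, R\'emila and Solal on cooperative games with generalized coalition configuration. These results characterize flow methods, show that an Owen-type procedure produces flow methods whose flow is a product of two flows, and characterize such products by two axioms. The only lemma we need is a summation by parts, which expresses the conservation constraints as one identity valid for all games. The two factors of a flow are then defined by explicit sums, and each is seen to be a flow by substituting a suitable game into this identity. Finally, we show that the characterization of two-step flows requires the flow to have a nonzero value, and that its transfer from flows to allocation methods requires a correction, which we provide.
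\end{abstract}

\section{Introduction}

In a coalition configuration, a finite population is covered by groups that may overlap (Albizuri et al. \cite{AAZ}). Algaba et al. \cite{ARS} equip each group with its own system of feasible coalitions, and attach a worth to each choice of one feasible coalition per group. These choices are the vertices of a product digraph. Their theory is built in three steps. Firstly, the values satisfying Linearity, the Null agent axiom and Efficiency are the flow methods, that is, the combinations of marginal contributions whose coefficients add up to a unitary flow on the product digraph (Theorems \ref{marg} and \ref{eff}). This continues the work of Weber \cite{Weber} on unrestricted cooperation, of Lange and Grabisch \cite{LG} on regular set systems, and of Aguilera et al. \cite{ADE} on a single normal set system. Secondly, a two-step procedure in the manner of Owen \cite{Owen} yields a flow method whose flow is a product of two flows (Theorem \ref{product}). Thirdly, and this is the result to which the others lead, these products are characterized by a null flow axiom and a proportionality axiom (Theorem \ref{main}). Our theorems carry the same numbers as in \cite{ARS}.

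The proofs in \cite{ARS}, which are the only ones we know of in this generality, use five lemmas. They involve two inductions, a description of the components of each agent's subdigraph, a verification of the conservation constraints at three types of vertices, and a study of cuts in auxiliary subdigraphs. None of this is needed. A function on the edges is a unitary flow exactly when, in every game, the variations in worth weighted by this function add up to the worth of the full profile (Lemma \ref{parts}). Theorem \ref{eff} is a restatement of this fact. Theorem \ref{product} follows because the composition of two efficient steps is efficient. Theorem \ref{main} follows by applying the same fact to the games that depend on a single coordinate and to the games that depend only on the support of a profile. As for Theorem \ref{marg}, it does not involve the structure of the digraph at all.

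The ingredients are classical. Lemma \ref{parts} is the adjointness of gradient and divergence on a graph. It underlies the approach to the Shapley value of Stern and Tettenhorst \cite{ST} and Lim \cite{Lim}, and it is in substance the computation by which Algaba et al. prove Theorem \ref{eff}. Our proof of Theorem \ref{marg} is the textbook argument about linear forms vanishing on a common kernel (Rudin \cite{Rudin}, Lemma 3.9). The efficiency argument for Theorem \ref{product} is the usual one for the Owen value. The end of the proof of Theorem \ref{main} adapts the familiar fact that a probability table of rank one is the product of its margins (see, e.g., Drton et al. \cite{DSS}, Section 1.1). The computation of the coefficients (\ref{coef}), the definition of $\Lambda^M$ in (\ref{margins}) and the idea of summing the proportionality axiom over the edges leaving the empty coalition come from \cite{ARS}. The simplification lies in replacing every verification of conservation constraints by Lemma \ref{parts}, and in obtaining the second factor as a sum rather than as a quotient. No result from these references is assumed.

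Two statements of \cite{ARS} have to be qualified. Its Theorem 4 is stated for all flows but proved for unitary flows. We prove it for all flows of nonzero value, and show that it fails for the value zero (Example \ref{zero}). Its Theorem 5 infers that a flow method is a two-step flow method whenever its flow satisfies the two axioms. This is false in general (Example \ref{share}). Theorem \ref{methods} below is a corrected version, which reduces to the original statement for regular set systems. The further results of \cite{ARS}, on anonymity and on the passage from profiles to coalitions, are not treated here.

Section \ref{prelim} fixes the terminology and proves the lemma. Section \ref{games} recalls the model. Section \ref{charflow} deals with marginalist values and flow methods, Section \ref{twostep} with the two-step procedure, and Section \ref{chartwo} with its characterization. Section \ref{concl} closes the paper.

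\section{Preliminaries} \label{prelim}

\subsection{Set systems and digraphs}

By a {\bf network} we mean a finite digraph, possibly with parallel edges, with two distinct distinguished vertices: a {\bf source} $s$ that no edge enters and a {\bf sink} $t$ that no edge leaves. For a real function $w$ on the vertices and an edge $e$ from $x$ to $y$, write
$$\Delta w(e)=w(y)-w(x).$$

A {\bf normal set system} on a finite nonempty set $P$ is a family of subsets of $P$ that contains $\emptyset$ and $P$. Its {\bf covering digraph} has the members of the family as vertices, and an edge $e$ from $K$ to $K'$ whenever $K\subsetneq K'$ and no member lies strictly between them. It is a network with source $\emptyset$ and sink $P$. The set of agents who enter along $e$ is $Q_e=K'\setminus K$. The system is {\bf regular} if every $Q_e$ is a singleton.

\subsection{Flows}

Let $\Lambda$ be a real function, of any sign, on the edges of a network. Let ${\rm in}(x)$ and ${\rm out}(x)$ be the sums of $\Lambda$ over the edges entering and leaving the vertex $x$. The function $\Lambda$ is a {\bf flow} if ${\rm in}(x)={\rm out}(x)$ for all $x\notin\{s,t\}$. Since $\sum_x{\rm in}(x)=\sum_x{\rm out}(x)$, a flow satisfies ${\rm in}(t)={\rm out}(s)$. This number is its {\bf value}, and a flow of value $1$ is {\bf unitary}.

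\begin{lemma} \label{parts}
The function $\Lambda$ is a flow of value $c$ if and only if, for every real function $w$ on the vertices such that $w(s)=0$,
$$\sum_e\Lambda(e)\,\Delta w(e)=c\,w(t).$$
\end{lemma}

\begin{proof}
The left-hand side equals $\sum_{x\neq s}\bigl({\rm in}(x)-{\rm out}(x)\bigr)w(x)$. The numbers $w(x)$, $x\neq s$, are arbitrary, so the identity holds exactly when ${\rm in}(x)={\rm out}(x)$ for $x\notin\{s,t\}$ and ${\rm in}(t)=c$.
\end{proof}

\section{Cooperative games with generalized coalition configuration} \label{games}

The model, the procedure and the axioms in the remainder of the paper are those of Algaba et al. \cite{ARS}, in lighter notation. Fix a finite set $N$ of agents and a {\bf coalition configuration} $\mathcal P=(P_q)_{q\in M}$, where $M=\{1,\ldots,m\}$ and the $P_q$ are nonempty sets with union $N$. For each $q\in M$, fix a normal set system $\mathcal F_q$ on $P_q$, with covering digraph $\Gamma_q=(\mathcal F_q,E_q)$. A {\bf coalition profile} is an element $\mathcal K=(K_q)_{q\in M}$ of $\mathcal F=\prod_q\mathcal F_q$, and its {\bf support} is $\mu(\mathcal K)=\{q: K_q\neq\emptyset\}$.

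In the {\bf product digraph} $\Gamma=(\mathcal F,E)$, an edge $a$ moves one coordinate $q$ along an edge $e\in E_q$ and keeps the others fixed. We put $Q_a=Q_e$, and
$$E^i=\{a\in E: i\in Q_a\},\qquad E_q^i=\{e\in E_q: i\in Q_e\}.$$
The digraph $\Gamma$ is a network with source $\emptyset_M=(\emptyset,\ldots,\emptyset)$ and sink $\mathcal P$. A {\bf game} is a function $v:\mathcal F\to\mathbb R$ with $v(\emptyset_M)=0$. The games form a vector space $\mathcal G$.

\section{Characterization of marginalist values and flow methods} \label{charflow}

A {\bf value} on $\mathcal G$ is a map $\Phi:\mathcal G\to\mathbb R^N$. It is {\bf marginalist} if there are {\bf coefficients} $\lambda_i:E^i\to\mathbb R$, $i\in N$, such that
\begin{equation} \label{defmarg}
\forall v\in\mathcal G,\ \forall i\in N,\quad \Phi_i(v)=\sum_{a\in E^i}\lambda_i(a)\,\Delta v(a).
\end{equation}
It is a {\bf flow method} if, in addition, the function
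\begin{equation} \label{induced}
\Lambda(a)=\sum_{i\in Q_a}\lambda_i(a),\qquad a\in E,
\end{equation}
{\bf induced} by these coefficients is a unitary flow on $\Gamma$. A value may admit several families of coefficients, so an induced flow always refers to a chosen family. The axioms are the following.

\medskip
\noindent{\bf Linearity}. The map $\Phi$ is linear.

\medskip
\noindent{\bf Null agent axiom}. If $\Delta v(a)=0$ for all $a\in E^i$, then $\Phi_i(v)=0$.

\medskip
\noindent{\bf Efficiency}. Every game $v$ satisfies $\sum_{i\in N}\Phi_i(v)=v(\mathcal P)$.

\begin{theorem} \label{marg}
The marginalist values are exactly the values satisfying Linearity and the Null agent axiom.
\end{theorem}

\begin{proof}
Formula (\ref{defmarg}) implies both axioms. Conversely, let $\Phi$ satisfy them, fix $i\in N$, and consider the linear map $D:\mathcal G\to\mathbb R^{E^i}$ given by $Dv=(\Delta v(a))_{a\in E^i}$. The Null agent axiom says that the linear form $\Phi_i$ vanishes on the kernel of $D$. Hence $Dv\mapsto\Phi_i(v)$ is a well-defined linear form on the image of $D$. Extend it to a linear form $x\mapsto\sum_a\lambda_i(a)x_a$ on $\mathbb R^{E^i}$. This gives (\ref{defmarg}).
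\end{proof}

\begin{theorem} \label{eff}
Let $\Phi$ be a marginalist value, with any family of coefficients. Then $\Phi$ satisfies Efficiency if and only if (\ref{induced}) is a unitary flow. Thus the efficient marginalist values are exactly the flow methods.
\end{theorem}

\begin{proof}
Summing (\ref{defmarg}) over $i$ gives $\sum_i\Phi_i(v)=\sum_{a\in E}\Lambda(a)\Delta v(a)$. Apply Lemma \ref{parts} with $c=1$.
\end{proof}

\section{Two-step flow methods} \label{twostep}

For $q\in M$, $T\subseteq M\setminus q$ and $K\in\mathcal F_q$, let $[T,q,K]$ be the profile with $K$ at coordinate $q$, with $P_r$ at each coordinate $r\in T$, and with $\emptyset$ elsewhere. These are the {\bf relevant profiles}, denoted by $\mathcal K_{T\cup q,K}$ in \cite{ARS}. For an edge $e\in E_q$ from $K$ to $K'$, let $[T,q,e]$ be the corresponding edge of $\Gamma$ from $[T,q,K]$ to $[T,q,K']$. These are the {\bf relevant edges} (see also Remark \ref{relevant}). Distinct triples give distinct edges: $q$ is the coordinate that moves, $e$ is the move, and $T$ is the set of the other nonempty coordinates.

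The {\bf directed hypercube} $H$ is the covering digraph of $2^M$. Its edge from $T$ to $T\cup q$ is denoted by $[T,q]$. An {\bf upper game} is a real function on $2^M$ vanishing at $\emptyset$, and a {\bf $q$-lower game} is a real function on $\mathcal F_q$ vanishing at $\emptyset$. Both are instances of the model with a single set system, so Section \ref{charflow} applies to them.

Choose a flow method $\Phi^M$ for upper games, with flow $\Lambda^M$ on $H$. For each $q\in M$, choose a flow method $\Phi^q$ for $q$-lower games, with coefficients $\lambda_i^q$ and flow $\Lambda^q$ on $\Gamma_q$. Given $v\in\mathcal G$ and $K\in\mathcal F_q$, the upper game $v^{q,K}$ in which $K$ stands in for $P_q$ is defined by
$$\forall T\subseteq M\setminus q,\qquad v^{q,K}(T)=v[T,q,\emptyset],\qquad v^{q,K}(T\cup q)=v[T,q,K].$$
The first step assigns to $K$ the payoff of $q$ in this game. Since $q$ enters alone along $[T,q]$, this payoff is
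\begin{equation} \label{lower}
v_q(K)=\Phi^M_q(v^{q,K})=\sum_{T\subseteq M\setminus q}\Lambda^M[T,q]\,\bigl(v[T,q,K]-v[T,q,\emptyset]\bigr).
\end{equation}
In particular $v_q(\emptyset)=0$, so $v_q$ is a $q$-lower game. The second step pays each agent $i\in N$ the amount
\begin{equation} \label{second}
\Phi^0_i(v)=\sum_{q:\,i\in P_q}\Phi_i^q(v_q).
\end{equation}
A value $\Phi^0$ obtained in this way is a {\bf two-step flow method}.

A flow $\Lambda$ on $\Gamma$ is a {\bf two-step flow} if there are flows $\Lambda^M$ on $H$ and $\Lambda^q$ on $\Gamma_q$, $q\in M$, called its {\bf factors}, such that
\begin{equation} \label{prod}
\Lambda[T,q,e]=\Lambda^M[T,q]\,\Lambda^q(e)\ \mbox{ on relevant edges},\qquad \Lambda=0\ \mbox{ elsewhere}.
\end{equation}

\begin{theorem} \label{product}
The value $\Phi^0$ defined by (\ref{lower})--(\ref{second}) is a flow method. It admits the coefficients
\begin{equation} \label{coef}
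\lambda_i[T,q,e]=\Lambda^M[T,q]\,\lambda_i^q(e)\ \mbox{ on the relevant edges in } E^i,\qquad \lambda_i=0\ \mbox{ elsewhere},
\end{equation}
and these induce the two-step flow (\ref{prod}).
\end{theorem}

\begin{proof}
By (\ref{lower}), $\Delta v_q(e)=\sum_T\Lambda^M[T,q]\,\Delta v[T,q,e]$ for each $e\in E_q$. Therefore (\ref{second}) reads
$$\Phi^0_i(v)=\sum_{q:\,i\in P_q}\ \sum_{e\in E_q^i}\ \sum_{T\subseteq M\setminus q}\Lambda^M[T,q]\,\lambda_i^q(e)\,\Delta v[T,q,e].$$
This gives (\ref{coef}), and summing (\ref{coef}) over $i\in Q_e$ gives (\ref{prod}). Next, the upper game $\bar v=v^{q,P_q}$ does not depend on $q$, because $\bar v(S)$ is the worth of the profile with $P_r$ at each $r\in S$ and $\emptyset$ elsewhere. By Efficiency of the $\Phi^q$, and then of $\Phi^M$,
$$\sum_{i\in N}\Phi^0_i(v)=\sum_{q\in M}v_q(P_q)=\sum_{q\in M}\Phi^M_q(\bar v)=\bar v(M)=v(\mathcal P).$$
By Theorem \ref{eff}, the function (\ref{prod}) is a unitary flow.
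\end{proof}

\section{Characterization of two-step flows and two-step flow methods} \label{chartwo}

Algaba et al. \cite{ARS} consider two axioms for a flow $\Lambda$ on $\Gamma$.

\medskip
\noindent{\bf Null flow for non-relevant directed edges}. If $a\in E$ is not relevant, then $\Lambda(a)=0$.

\medskip
\noindent{\bf Flow proportionality}. For all $q\in M$, all $T,T'\subseteq M\setminus q$ and all $e,f\in E_q$,
\begin{equation} \label{prop}
\Lambda[T,q,e]\,\Lambda[T',q,f]=\Lambda[T',q,e]\,\Lambda[T,q,f].
\end{equation}

\begin{theorem} \label{main}
Let $\Lambda$ be a flow on $\Gamma$ of value $c\neq0$. Then $\Lambda$ is a two-step flow if and only if it satisfies the two axioms above. In that case, the factors can be chosen so that $\Lambda^M$ has value $c$ and each $\Lambda^q$ is unitary.
\end{theorem}

\begin{proof}
A two-step flow satisfies the first axiom by definition, and both sides of (\ref{prop}) are equal to $\Lambda^M[T,q]\Lambda^M[T',q]\Lambda^q(e)\Lambda^q(f)$.

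Conversely, let $\Lambda$ satisfy the two axioms. Let $O_q$ be the set of edges of $\Gamma_q$ that leave $\emptyset$, and define
\begin{equation} \label{margins}
\Lambda^q(e)=\frac1c\sum_{T\subseteq M\setminus q}\Lambda[T,q,e],\qquad\qquad \Lambda^M[T,q]=\sum_{f\in O_q}\Lambda[T,q,f].
\end{equation}
By Lemma \ref{parts} and the first axiom, every game $v$ satisfies
\begin{equation} \label{test}
\sum_{r\in M}\ \sum_{T\subseteq M\setminus r}\ \sum_{e\in E_r}\Lambda[T,r,e]\,\Delta v[T,r,e]=c\,v(\mathcal P).
\end{equation}

Take first $v(\mathcal K)=w(K_q)$, where $w$ is any $q$-lower game. Then $\Delta v[T,r,e]$ is $\Delta w(e)$ if $r=q$, and $0$ otherwise. After division by $c$, (\ref{test}) becomes $\sum_{e}\Lambda^q(e)\Delta w(e)=w(P_q)$. By Lemma \ref{parts}, $\Lambda^q$ is a unitary flow.

Take next $v(\mathcal K)=w(\mu(\mathcal K))$, where $w$ is any upper game. Then $\Delta v[T,r,e]$ is $\Delta w[T,r]$ if $e\in O_r$, and $0$ otherwise. So (\ref{test}) becomes $\sum_{r,T}\Lambda^M[T,r]\Delta w[T,r]=c\,w(M)$. By Lemma \ref{parts}, $\Lambda^M$ is a flow of value $c$.

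Finally, sum (\ref{prop}) over all $T'\subseteq M\setminus q$ and all $f\in O_q$, and divide by $c$:
$$\Lambda[T,q,e]\sum_{f\in O_q}\Lambda^q(f)=\Lambda^q(e)\,\Lambda^M[T,q].$$
The sum on the left is the value of $\Lambda^q$, which is $1$. This is (\ref{prod}).
\end{proof}

The hypothesis on the value cannot be removed.

\begin{example} \label{zero}
Let $P_1=\{1,2\}$ and $P_2=\{3,4\}$, with all coalitions feasible. For $q=1,2$, let $Z_q$ be equal to $1$ along one path from $\emptyset$ to $P_q$ in the square $\Gamma_q$, and to $-1$ along the other. Put $\Lambda[\emptyset,q,e]=Z_q(e)$, and $\Lambda=0$ on all other edges. This is a flow of value $0$ that satisfies both axioms. Suppose that it has factors as in (\ref{prod}). Then $\Lambda^M[\emptyset,1]\neq0$, and $\Lambda^2(e)\neq0$ for each $e\in E_2$. Conservation at the vertex $\{1\}$ of $H$ gives $\Lambda^M[\{1\},2]=\Lambda^M[\emptyset,1]\neq0$. Hence $\Lambda[\{1\},2,e]\neq0$, a contradiction.
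\end{example}

\begin{remark} \label{relevant}
In \cite{ARS}, relevant edges are introduced as the edges with two relevant endpoints, and are identified with the edges $[T,q,e]$ in the proofs (see the proof of Lemma 4 there). The two descriptions can differ only if some $\mathcal F_r$ is $\{\emptyset,P_r\}$, and the second is the one that Theorem \ref{main} needs. Indeed, let $\mathcal P=(\{1,2\},\{3\},\{4\})$, with all coalitions feasible. Every profile is relevant, so the first description makes the null flow axiom void. Start from a unitary two-step flow, add $1$ along one path from $(\{1\},\emptyset,\emptyset)$ to $(\{1\},\{3\},\{4\})$, and subtract $1$ along the other. The result is a unitary flow that satisfies (\ref{prop}) but is not of the form (\ref{prod}).
\end{remark}

We now pass from flows to methods. The flow (\ref{induced}) does not record how the weight of an edge is divided among the agents who enter along it. For this reason, axioms on that flow alone cannot identify the two-step flow methods, contrary to the statement of Theorem 5 in \cite{ARS}.

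\begin{example} \label{share}
Let $P_1=\{1,2\}$, $P_2=\{3\}$ and $\mathcal F_q=\{\emptyset,P_q\}$ for $q=1,2$. Define
$$\Phi_1(v)=\tfrac12v(P_1,\emptyset),\qquad \Phi_2(v)=\tfrac12\bigl(v(P_1,P_2)-v(\emptyset,P_2)\bigr),$$
$$\Phi_3(v)=\tfrac12v(\emptyset,P_2)+\tfrac12\bigl(v(P_1,P_2)-v(P_1,\emptyset)\bigr).$$
This is a flow method. Its flow equals $1/2$ on the four edges of $\Gamma$, all of which are relevant, so both axioms hold. In a two-step flow method, the payoffs of agents $1$ and $2$ are fixed multiples of the same linear form $v\mapsto v_1(P_1)$. Since $\Phi_1$ and $\Phi_2$ are linearly independent, $\Phi$ is not a two-step flow method.
\end{example}

The remedy is to impose the same two axioms on the coefficients. Let $\widehat\Gamma_q$ be the network obtained from $\Gamma_q$ by replacing each edge $e$ with parallel edges $(e,i)$, $i\in Q_e$. The product $\widehat\Gamma$ of these networks has one edge $(a,i)$ for each $a\in E$ and $i\in Q_a$. A family of coefficients is thus a function $(a,i)\mapsto\lambda_i(a)$ on the edges of $\widehat\Gamma$. For such a function, the two axioms say that each $\lambda_i$ vanishes on non-relevant edges, and that
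$$\lambda_i[T,q,e]\,\lambda_j[T',q,f]=\lambda_i[T',q,e]\,\lambda_j[T,q,f]\qquad\mbox{whenever } i\in Q_e \mbox{ and } j\in Q_f.$$

\begin{theorem} \label{methods}
The two axioms are related to the two-step procedure as follows.
\begin{enumerate}
\item A unitary flow $\Lambda$ on $\Gamma$ satisfies them if and only if it is induced by the coefficients (\ref{coef}) of some two-step flow method. In that case, the value with coefficients $\Lambda(a)/|Q_a|$ is such a method.
\item A flow method is a two-step flow method if and only if it admits coefficients that satisfy them on $\widehat\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Point 1}. The flow induced by (\ref{coef}) satisfies the axioms by Theorems \ref{product} and \ref{main}. Conversely, if $\Lambda$ satisfies them, Theorem \ref{main} provides unitary factors. Run the procedure with the flow methods whose coefficients are $\Lambda^M[T,q]$ and $\Lambda^q(e)/|Q_e|$. The coefficients (\ref{coef}) are then $\Lambda(a)/|Q_a|$, and they induce $\Lambda$.

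{\bf Point 2}. Merging parallel edges and adding their weights changes no inflow or outflow. So the coefficient families of flow methods are the unitary flows on $\widehat\Gamma$, and likewise on $\widehat\Gamma_q$ for $q$-lower games. By (\ref{coef}), a flow method is therefore a two-step flow method exactly when it admits coefficients that form a two-step flow on $\widehat\Gamma$ with unitary factors. Lemma \ref{parts} and the proof of Theorem \ref{main} allow parallel edges, so Theorem \ref{main} applies to $\widehat\Gamma$ with $c=1$ and gives the result.
\end{proof}

If all the set systems are regular, then $\widehat\Gamma=\Gamma$ and Point 2 is Theorem 5 of \cite{ARS}.

\section{Conclusion} \label{concl}

The equivalence between Efficiency and the conservation constraints is one of the results of \cite{ARS}, and it is also a tool for proving the later ones. Used in one direction, it shows that the two-step procedure produces a flow. Used on the games that depend on one coordinate or on the support, it shows that the sums (\ref{margins}) are flows, and Flow proportionality then says that they are the factors. Since the argument tolerates parallel edges, it also characterizes the two-step flow methods themselves, once the axioms are imposed agent by agent.

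\begin{thebibliography}{99}

\bibitem{ADE} N.E. Aguilera, S.C. Di Marco, M.S. Escalante. The Shapley value for arbitrary families of coalitions. {\it European Journal of Operational Research} 204 (2010), 125--138. (Cited as described in \cite{ARS}.)

\bibitem{AAZ} M.J. Albizuri, J. Aurrecoechea, J.M. Zarzuelo. Configuration values: extensions of the coalitional Owen value. {\it Games and Economic Behavior} 57 (2006), 1--17.

\bibitem{ARS} E. Algaba, E. R\'emila, P. Solal. Flow methods for cooperative games with generalized coalition configuration. arXiv:2411.13684 (2024).

\bibitem{DSS} M. Drton, B. Sturmfels, S. Sullivant. {\it Lectures on Algebraic Statistics}. Birkh\"auser, 2009.

\bibitem{LG} F. Lange, M. Grabisch. Values on regular games under Kirchhoff's laws. {\it Mathematical Social Sciences} 58 (2009), 322--340.

\bibitem{Lim} T. Lim. Hodge theoretic reward allocation for generalized cooperative games on graphs. arXiv:2107.10510 (2021).

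\bibitem{Owen} G. Owen. Values of games with a priori unions. In R. Henn, O. Moeschlin (eds.), {\it Mathematical Economics and Game Theory}, Springer, 1977, 76--88.

\bibitem{Rudin} W. Rudin. {\it Functional Analysis}, second edition. McGraw-Hill, 1991.

\bibitem{ST} A. Stern, A. Tettenhorst. Hodge decomposition and the Shapley value of a cooperative game. {\it Games and Economic Behavior} 113 (2019), 186--198. arXiv:1709.08318.

\bibitem{Weber} R.J. Weber. Probabilistic values for games. In A.E. Roth (ed.), {\it The Shapley Value}, Cambridge University Press, 1988, 101--119.

\end{thebibliography}

\end{document}
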